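\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Species over finite fields and the root conjecture for $c$-vectors}
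\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F60, Secondary 16G20, 17B22}
\keywords{Species, $c$-vector, root system, stable representation, scattering diagram}

\begin{abstract}
Starting from the species that Labardini-Fragoso and Zelevinsky attach to a weighted quiver, we prove that every $c$-vector of a skew-symmetrizable matrix is a root of the root system of its Cartan counterpart, and that this root is real exactly when its support is acyclic. More generally, every wall of the classical or quantum cluster scattering diagram carries stable representations of the species. For acyclic matrices this property characterizes the walls. The proof needs neither a global unfolding nor a nondegenerate potential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The $c$-vectors of an exchange matrix $B$ record how principal coefficients change under mutation \cite{FZ}. When $B$ is skew-symmetric, the quivers with potentials of H.~Derksen, J.~Weyman and A.~Zelevinsky \cite{DWZ} show that each $c$-vector is either nonnegative or nonpositive. They also explain why: A.~N\'ajera Ch\'avez \cite{NC} proved that, up to sign, a $c$-vector is the dimension vector of an indecomposable representation. By Kac's theorem it is therefore a root of the Kac--Moody root system given by the \emph{Cartan counterpart} of $B$, the matrix with diagonal entries $2$ and off-diagonal entries $-|b_{ij}|$.

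For skew-symmetrizable matrices, the statement on signs was proved by M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich \cite{GHKK} by means of scattering diagrams. Their method does not produce roots. The stronger assertion that $c$-vectors are roots is recorded as a conjecture by T.~Nakanishi and S.~Stella \cite{NS}; to our knowledge it goes back to Zelevinsky. It is known for acyclic matrices \cite{RS,ST} and in finite type \cite{NS}. Here we prove it in general.

\begin{thm}\label{thm:roots}
Let $B$ be any skew-symmetrizable integer matrix and let $c$ be a $c$-vector of $B$. Then $c$ is a root of the root system of the Cartan counterpart of $B$. It is a real root if and only if the quiver of $B$ has no oriented cycle inside the support of $c$.
\end{thm}

We deduce this from a statement about all walls of the cluster scattering diagram, including those that lie outside the cluster complex. To a linear form $\theta$ the diagram attaches a \emph{wall element} $h(\theta)$. It depends on a parameter $v>0$, and the classical case is $v=1$. The notation in the next theorem is explained in Sections \ref{sec:roots}--\ref{sec:walls}.

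\begin{thm}\label{thm:walls}
Let $B$ be any skew-symmetrizable integer matrix, $n$ a primitive nonnegative vector, and $\theta$ a general point of $n^\perp$.
\begin{enumerate}
\item If $h(\theta)\neq0$, then $n$ is $\theta$-stable. In particular, for all sufficiently large powers $q$ of a given prime, the species of $B$ over $\FF_q$ has a $\theta$-stable representation of dimension vector $n$, and $n$ is a root.
\item If $h(\theta)\neq0$ and $n$ is a real root, then $h(\theta)$ is the single dilogarithm $L_{n,\eu nn}$.
\item If $B$ is acyclic and $v=1$, then $h(\theta)\ne0$ if and only if $n$ is $\theta$-stable.
\end{enumerate}
\end{thm}

Our point of departure is the work of D.~Labardini-Fragoso and A.~Zelevinsky \cite{LZ}. They realize $B$ by a species whose vertices carry field extensions of a finite field, enlarge the ground field whenever a generic choice is needed, and transport representations from one species to the next. The critical step in their mutation is the removal of $2$-cycles, which is done by a potential. It works because the degrees of the fields are assumed pairwise coprime, so that there is only one simple bimodule between two vertices. Without this assumption, $2$-cycles may survive for every potential.

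We keep their framework, but change the species only locally. At a point where walls meet, we take stable representations as the new vertices and their extension groups as the new bimodules. The resulting species may have loops and $2$-cycles. We remove them by passing to sub-bimodules of the correct dimensions, and this is possible whatever the isomorphism types of the bimodules are. Some representations are lost in this way. Those that remain are enough to account for every wall leaving the point.

The paper is organized as follows. Section \ref{sec:roots} fixes our conventions on weighted quivers, roots and $c$-vectors, and Section \ref{sec:species} introduces the species and their stable representations.

In Section \ref{sec:base-change} we extend scalars to an algebraic closure. This gives a notion of stability for dimension vectors. We show that a stable imaginary root has arbitrarily many stable representations once the ground field is large.

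Wall elements are defined in Section \ref{sec:walls}. Section \ref{sec:counting} recalls how they are computed, for a species without oriented cycles, by counting representations. Section \ref{sec:deleting} contains our substitute for the removal of $2$-cycles.

Parts (1) and (2) of Theorem \ref{thm:walls} are proved in Section \ref{sec:proof}. The induction treats the two kinds of roots differently. On a real root we control the wall element exactly. On an imaginary root no control is needed, because there are enough stable representations to reproduce an arbitrary wall element. For this reason the proof does not use positivity of scattering diagrams, which can fail when $v\neq1$ \cite{Na2}. Theorem \ref{thm:roots} is deduced in Section \ref{sec:c-vectors}, and part (3) of Theorem \ref{thm:walls} in Section \ref{sec:acyclic}. Section \ref{sec:other} compares our results with earlier ones.

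Several ingredients will be familiar to the expert. The description of a scattering diagram by one group element, and the flow along which we induct, are due to M.~Kontsevich and Y.~Soibelman \cite{KS}. The counting argument is that of M.~Reineke \cite{Re} and T.~Bridgeland \cite{Br}. Section \ref{sec:base-change} adapts A.~Schofield's theory of general representations \cite{Sc}, and the use of orthogonal bricks as new simple objects goes back to C.~M.~Ringel \cite{Ri}. Linear factors of wall functions are matched with vertices of a quiver in \cite{RW}.

\section{The roots and the $c$-vectors of a skew-symmetrizable matrix}\label{sec:roots}

Throughout, $B=(b_{ij})_{i,j\in Q_0}$ is an integer matrix indexed by a finite set, and $(d_i)_{i\in Q_0}$ are positive integers with $d_ib_{ij}=-d_jb_{ji}$. Following \cite[Section 2]{LZ}, the quiver $Q$ of $B$ has $b_{ij}\gcd(d_i,d_j)/d_j$ arrows from $j$ to $i$ whenever $b_{ij}>0$, and $d_i$ is called the \emph{weight} of $i$. We call $B$ \emph{acyclic} if $Q$ has no oriented cycle.

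Let $(\alpha_i)$ be the standard basis of $\Z^{Q_0}$ and let $N^+$ be the set of nonzero vectors with nonnegative entries. The \emph{degree} of $n\in N^+$ is $|n|=\sum_in_i$, and $n$ is \emph{primitive} if its entries are coprime. Writing $[x]_+=\max(x,0)$, put
\begin{equation}\label{eq:forms}
\eu mn=\sum_id_in_i\Big(m_i-\sum_j[b_{ij}]_+m_j\Big),\qquad
\{m,n\}=\eu mn-\eu nm=\sum_{i,j}d_ib_{ij}m_in_j.
\end{equation}
Both numbers are divisible by $d(n)=\gcd(d_in_i : i\in Q_0)$. We write $\theta_n$ for the linear form $\{-,n\}$.

\begin{defi}
Let $W$ be the group generated by the reflections $s_i$ given by $s_i(\alpha_i)=-\alpha_i$ and $s_i(\alpha_j)=\alpha_j+|b_{ij}|\alpha_i$ for $j\ne i$. The \emph{real roots} are the $W$-translates of the $\alpha_i$. The \emph{imaginary roots} are, up to sign, the $W$-translates of those $n\in N^+$ that have connected support and satisfy $s_i(n)\geq n$ for all $i$.
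\end{defi}

These are the roots of the Kac--Moody algebra of the Cartan counterpart of $B$, and a root $n$ is real if and only if $\eu nn>0$ \cite[Chapter 5]{Ka2}.

\begin{defi}
Place an identity matrix below $B$ and apply a sequence of matrix mutations \cite{FZ}. The columns of the lower half of the result are called \emph{$c$-vectors} of $B$.
\end{defi}

Thus, if $(b'_{ij})$ is the current upper half and the current $c$-vector $c_k$ is nonnegative, mutation at $k$ replaces $c_k$ by $-c_k$ and $c_j$ by $c_j+[b'_{kj}]_+c_k$ for $j\neq k$.

\begin{ex}\label{ex:running}
Let
$$
B=\begin{pmatrix}0&-1&0&1\\2&0&-2&0\\0&1&0&-1\\-3&0&3&0\end{pmatrix},\qquad (d_1,d_2,d_3,d_4)=(6,3,6,2).
$$
The quiver is the oriented cycle $1\to2\to3\to4\to1$. After mutating at $2$ and $4$ we have $c_1=\alpha_1+2\alpha_2$, $c_3=\alpha_3+3\alpha_4$ and $b'_{13}=1$. A further mutation at $1$ gives the $c$-vector $c=(1,2,1,3)$. It is an imaginary root, with $\eu cc=-18$.
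\end{ex}

\section{Species and their stable representations}\label{sec:species}

Fix a prime $p$ and an algebraic closure $\overline F$ of $\FF_p$. The letter $q$ always denotes a power of $p$. Put $F=\FF_q$ and $F_i=\FF_{q^{d_i}}$, and for an arrow $\gamma:j\to i$ put $F_\gamma=F_i\cap F_j$. The \emph{species of $B$ over $F$} consists of the fields $F_i$ and one bimodule $F_i\otimes_{F_\gamma}F_j$ for each arrow. For pairwise coprime weights this is the species of \cite{LZ}.

\begin{defi}
A \emph{representation} $M$ over $F$ consists of finite-dimensional $F_i$-vector spaces $M_i$ and an $F_\gamma$-linear map $M_\gamma:M_j\to M_i$ for each arrow $\gamma:j\to i$. Its dimension vector is $\dimv M=(\dim_{F_i}M_i)_i$. We call $M$ a \emph{brick} if $\End(M)$ is a field.
\end{defi}

No relations and no nilpotency are imposed. Put $Z(M,N)=\bigoplus_{\gamma:j\to i}\Hom_{F_\gamma}(M_j,N_i)$. We have the standard exact sequence
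\begin{equation}\label{eq:ext}
0\to\Hom(M,N)\to\bigoplus_i\Hom_{F_i}(M_i,N_i)\xrightarrow{\ \partial\ }Z(M,N)\to\Ext^1(M,N)\to0,
\end{equation}
where $(\partial f)_\gamma=f_iM_\gamma-N_\gamma f_j$. Consequently
$$
\eu{\dimv M}{\dimv N}=\dim_F\Hom(M,N)-\dim_F\Ext^1(M,N).
$$

\begin{defi}[\cite{Ki}]
Let $\theta:\Z^{Q_0}\to\R$ be linear, and write $\theta(M)$ for $\theta(\dimv M)$. A representation $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(U)\leq0$ for all subrepresentations $U$. It is \emph{$\theta$-stable} if moreover $M\neq0$ and the inequality is strict for $U\ne0,M$.
\end{defi}

The $\theta$-semistable representations form an abelian subcategory, closed under extensions, whose simple objects are the $\theta$-stable ones. Since finite division rings are fields, stable representations are bricks. There is no nonzero morphism between non-isomorphic $\theta$-stable representations.

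\begin{lemma}\label{lem:real}
Let $M$ be a brick and put $e=\dim_F\End(M)$.
\begin{enumerate}
\item The integer $e$ divides $d(\dimv M)$.
\item If $\dimv M=\kappa n$ with $n\in N^+$, $\kappa\in\Z_{>0}$ and $\eu nn>0$, then $\kappa=1$, $e=\eu nn$ and $\Ext^1(M,M)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $M_i$ is a vector space over $\End(M)$, which gives (1). In (2), the positive integer $\eu nn$ is a multiple of $d(n)$. Hence
$$
\kappa^2d(n)\leq\kappa^2\eu nn=e-\dim_F\Ext^1(M,M)\leq e\leq\kappa\, d(n).
$$
So $\kappa=1$ and equality holds throughout.
\end{proof}

\section{Change of base field}\label{sec:base-change}

Let $\widetilde Q$ be the quiver with vertices $(i,s)$, where $i\in Q_0$ and $s\in\Z/d_i\Z$. It has one arrow $(j,s')\to(i,s)$ for each arrow $j\to i$ of $Q$ and each pair $(s,s')$ with $s\equiv s'$ modulo $\gcd(d_i,d_j)$. For $n\in\R^{Q_0}$ let $\widetilde n$ have entry $n_i$ at every $(i,s)$. In the other direction, put $\av(\beta)_i=d_i^{-1}\sum_s\beta_{(i,s)}$, and write $\widetilde\theta=\theta\circ\av$. The Euler form of $\widetilde Q$ takes the value $\eu mn$ on $(\widetilde m,\widetilde n)$.

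The embeddings $x\mapsto x^{q^s}$ identify $\overline F\otimes_FF_i$ with a product of copies of $\overline F$ indexed by $\Z/d_i\Z$. So a representation $M$ of dimension vector $n$ yields a representation $\overline M=\overline F\otimes_FM$ of $\widetilde Q$ of dimension vector $\widetilde n$, with $\End(\overline M)=\overline F\otimes_F\End(M)$. The Galois group of $\overline F/F$ acts on $\overline M$ and shifts the index $s$. The $F$-vector space $R_n(q)$ of representations on the spaces $F_i^{n_i}$ is an $F$-form of the representation space $\Rep(\widetilde Q,\widetilde n)$ over $\overline F$. The latter does not depend on $q$.

The following is a special case of Kac's theorem for species \cite{DX,Hu}. We include the reduction to quivers.

\begin{lemma}\label{lem:kac}
If the dimension vector $n$ of a brick $M$ is primitive, then it is a root.
\end{lemma}

\begin{proof}
The Galois group permutes the primitive idempotents of $\End(\overline M)$ transitively. So $n$ is a positive multiple of $\av(\beta)$, where $\beta$ is the dimension vector of an indecomposable summand of $\overline M$. By Kac's theorem \cite{Ka1}, $\beta$ is a positive root of $\widetilde Q$.

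We show by induction on $|n|$ that every primitive $n\in N^+$ proportional to the average of a positive root $\beta$ is a root. Its support is connected, since that of $\beta$ is. We are done if $n$ is some $\alpha_i$, or if $s_i(n)\geq n$ for all $i$. Otherwise choose $i$ with $s_i(n)_i<n_i$, and let $\widetilde s_i$ be the product of the commuting reflections at the vertices $(i,s)$. Each vertex $(j,s')$ meets exactly $|b_{ji}|$ arrows whose other end lies over $i$, so $\av\circ\widetilde s_i=s_i\circ\av$. As $n\neq\alpha_i$, the root $\widetilde s_i(\beta)$ is positive. Hence $s_i(n)$ is a root by induction, and so is $n$.
\end{proof}

For nonnegative vectors $m\leq n$, write $m\hookrightarrow n$ if every point of $\Rep(\widetilde Q,\widetilde n)$ has a subrepresentation of dimension vector $\widetilde m$. If this fails, the points having such a subrepresentation form a proper closed subset. By a theorem of Schofield \cite{Sc}, extended to all characteristics by Crawley-Boevey \cite{CB}, we have $m\hookrightarrow n$ if and only if $\Ext^1(U,V)=0$ for some representations $U,V$ of $\widetilde Q$ of dimension vectors $\widetilde m$ and $\widetilde n-\widetilde m$. Therefore
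\begin{equation}\label{eq:schofield}
m\hookrightarrow n\quad\Longrightarrow\quad\eu m{n-m}\geq0\ \text{ and }\ \kappa m\hookrightarrow\kappa n\ \text{ for all }\kappa\geq1.
\end{equation}

\begin{defi}\label{def:stable-vector}
A vector $n\in N^+$ is \emph{$\theta$-stable} if $\theta(n)=0$ and $\theta(m)<0$ for all $m\hookrightarrow n$ other than $0$ and $n$.
\end{defi}

\begin{lemma}\label{lem:descent}
Let $M$ be a $\theta$-semistable representation over $F$. Then $\overline M$ is $\widetilde\theta$-semistable. If $\dimv M=\kappa n$ with $\kappa\geq1$, then $\theta(m)\leq0$ for all $m\hookrightarrow n$.
\end{lemma}

\begin{proof}
We have $\widetilde\theta(U+U')+\widetilde\theta(U\cap U')=\widetilde\theta(U)+\widetilde\theta(U')$. So among the subrepresentations of $\overline M$ that maximize $\widetilde\theta$ there is a largest one. It is Galois invariant, hence comes from a subrepresentation of $M$, and the maximum is $0$. The second assertion follows from \eqref{eq:schofield}.
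\end{proof}

\begin{lemma}\label{lem:many}
Let $n$ be $\theta$-stable.
\begin{enumerate}
\item For all large $q$ there is a $\theta$-stable representation over $\FF_q$ of dimension vector $n$.
\item If $\eu nn\leq0$, the number of isomorphism classes of these tends to infinity with $q$.
\item The vector $n$ is $(\theta-t\theta_n)$-stable for every $t\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a nonzero polynomial on $\Rep(\widetilde Q,\widetilde n)$, of degree $\delta$ say, that vanishes at every point having a subrepresentation of dimension vector $\widetilde m$ with $m\not\hookrightarrow n$. A point of $R_n(q)$ at which it does not vanish is $\theta$-stable. Such points make up a proportion at least $1-\delta/q$ of $R_n(q)$, which proves (1).

Put $a=\sum_id_in_i^2$. Then $R_n(q)$ has $q^{a-\eu nn}$ elements, and an isomorphism class has at most $q^a/(q-1)$ of them. So there are at least $(1-\delta/q)(q-1)q^{-\eu nn}$ stable classes, which proves (2).

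For (3), let $M$ be as in (1), let $m\hookrightarrow n$, and let $U\subseteq\overline M$ have dimension vector $\widetilde m$. A morphism $\overline M/U\to U$ gives an endomorphism of $\overline M$ of square zero. As $\End(\overline M)$ is a product of fields, $\Hom(\overline M/U,U)=0$, and so $\eu{n-m}m\leq0$. With \eqref{eq:schofield} we obtain $\theta_n(m)=\eu m{n-m}-\eu{n-m}m\geq0$.
\end{proof}

\section{Wall elements}\label{sec:walls}

Fix a real number $v>0$. Put $[x]_v=(v^x-v^{-x})/(v-v^{-1})$, with $[x]_1=x$. Let
$$
\g=\prod_{n\in N^+}\C X_n,\qquad[X_m,X_n]=[\{m,n\}]_v\,X_{m+n},
$$
and let $G=\exp\g$ be the corresponding pro-unipotent group. We write $\equiv_\ell$ for congruence modulo terms of degree greater than $\ell$. For $n\in N^+$, $e\in\Z_{>0}$ and $z\in\C$, define the \emph{dilogarithm}
$$
L_{n,e}(z)=\sum_{\kappa\geq1}\frac{(-1)^{\kappa+1}z^\kappa}{\kappa\,[\kappa e]_v}\,X_{\kappa n},\qquad L_{n,e}=L_{n,e}(1).
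$$

A linear form $\theta$ splits $\g$ into three subalgebras $\g^\theta_+,\g^\theta_0,\g^\theta_-$, according to the sign of $\theta(n)$. By induction on the degree, every $g\in G$ factors uniquely as
$$
g=g^\theta_+\,g^\theta_0\,g^\theta_-,\qquad g^\theta_\bullet\in\exp\g^\theta_\bullet.
$$
Up to degree $\ell$, the factors depend only on the signs of $\theta$ on the vectors of degree at most $\ell$. Uniqueness also shows that for any second linear form $\eta$,
\begin{equation}\label{eq:perturb}
g_0^{\theta+\varepsilon\eta}\equiv_\ell(g_0^\theta)_0^\eta\qquad\text{for all sufficiently small }\varepsilon>0.
\end{equation}
For primitive $n$, let $\operatorname{pr}_n$ be the projection of $\g$ onto $\prod_\kappa\C X_{\kappa n}$.

\begin{defi}\label{def:gB}
Let $g_B$ be the element of $G$ such that, for every primitive $n\in N^+$,
$$
\operatorname{pr}_n\log(g_B)_0^{\theta_n}=
\begin{cases}L_{\alpha_i,d_i}&\text{if }n=\alpha_i,\\0&\text{if $n$ is not a basis vector.}\end{cases}
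$$
The \emph{wall element} of $B$ at $\theta$ is $h(\theta)=\log(g_B)_0^\theta$.
\end{defi}

The element $g_B$ exists and is unique. Indeed, the coefficient of $X_{\kappa n}$ in $\log g_0^{\theta_n}$ is its coefficient in $\log g$ plus a function of the coefficients of lower degree. For $v=1$, the elements $h(\theta)$ describe the cluster scattering diagram of $B$; see \cite{KS} and \cite[Section 1]{GHKK}. A transcendental $v$ gives its quantum version.

We call $\theta\in n^\perp$ \emph{$\ell$-general} if every vector of $N^+$ of degree at most $\ell$ on which $\theta$ vanishes is proportional to $n$. It is \emph{general} if this holds for all $\ell$.

\begin{lemma}\label{lem:infinity}
Let $n$ be primitive and let $\theta\in n^\perp$ be $\ell$-general. For large $t$, the form $\theta+t\theta_n$ is $\ell$-general and $h(\theta+t\theta_n)\equiv_\ell\operatorname{pr}_nh(\theta_n)$.
\end{lemma}

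\begin{proof}
The first assertion is clear. If $\{m,n\}=0$ and $m+m'$ is proportional to $n$, then $\{m,m'\}=0$. So $\operatorname{pr}_n$ is a Lie algebra homomorphism on $\g_0^{\theta_n}$. Apply it to the factorization of $(g_B)_0^{\theta_n}$ with respect to $\theta$. It kills the outer factors, and it fixes the middle one up to degree $\ell$. Now use \eqref{eq:perturb} with $\varepsilon=1/t$.
\end{proof}

We regard a $g$-vector $(g_i)$ in the sense of \cite{FZ} as the linear form $\alpha_i\mapsto d_ig_i$. The next theorem is our link between wall elements and cluster algebras. See \cite[Sections 2 and 5]{GHKK}, or the exposition in \cite{Na1}.

\begin{thm}[Gross--Hacking--Keel--Kontsevich]\label{thm:GHKK}
Let $v=1$. Every $c$-vector of $B$ is, up to sign, a primitive element of $N^+$. The $g$-vectors of a seed span a full-dimensional simplicial cone, whose facets are orthogonal to the $c$-vectors of that seed. Each facet is shared with the cone of the corresponding mutated seed, which lies on its other side. The wall element is zero in the interior of each cone and nonzero at the general points of each facet.
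\end{thm}

\section{Counting representations of ordered species}\label{sec:counting}

The species that arise in our proof may have arbitrary bimodules, so we need the following notion.

\begin{defi}
An \emph{ordered species} over $F$ consists of finite field extensions $K_1,\dots,K_r$ of $F$ and a finite-dimensional $K_a\otimes_FK_b$-module $W_{ab}$ for each $a<b$. A representation $V$ consists of finite-dimensional $K_a$-vector spaces $V_a$ and $K_b$-linear maps $\varphi_{ab}:V_b\to W_{ab}\otimes_{K_a}V_a$. The \emph{type} of the species is the collection of integers $e_a=[K_a:F]$ and $w_{ab}=\dim_FW_{ab}$.
\end{defi}

These representations form a hereditary category. On the standard basis $\epsilon_1,\dots,\epsilon_r$ of $\Z^r$, its Euler form is
\begin{equation}\label{eq:local-euler}
\eu{\epsilon_a}{\epsilon_a}'=e_a,\qquad\eu{\epsilon_a}{\epsilon_b}'=0,\qquad\eu{\epsilon_b}{\epsilon_a}'=-w_{ab}\qquad(a<b).
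\end{equation}
Put $\{m,m'\}'=\eu m{m'}'-\eu{m'}m'$, and define $\g'$ from this form as in Section \ref{sec:walls}. The element
\begin{equation}\label{eq:ordered-product}
g'=\exp(L_{\epsilon_1,e_1})\cdots\exp(L_{\epsilon_r,e_r})
\end{equation}
depends only on the type and on $v$.

When $v=\sqrt q$, we realize $\g'$ inside the algebra of power series with multiplication $x^mx^{m'}=v^{\{m,m'\}'}x^{m+m'}$, by setting $X_m=x^m/(v-v^{-1})$. For a class $\mathcal C$ of representations, put
$$
\mathsf Z(\mathcal C)=\sum_{[V]\in\mathcal C}\frac{v^{\eu{\dimv V}{\dimv V}'}}{|\Aut V|}\,x^{\dimv V}.
$$

\begin{prop}\label{prop:counting}
Let $\eta$ be a linear form on $\Z^r$.
\begin{enumerate}
\item The coefficients of $\log(g')_0^\eta$ are rational functions of $v$ without poles for $v>0$.
\item Let $v=\sqrt q$, and let $V$ be a brick with $\Ext^1(V,V)=0$. If $\mathcal C$ consists of the direct sums of copies of $V$, then $\mathsf Z(\mathcal C)=\exp L_{\dimv V,e}$, where $e=\dim_F\End(V)$.
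\item Let $v=\sqrt q$. If $\mathcal C$ consists of the $\eta$-semistable representations, then $\mathsf Z(\mathcal C)=(g')_0^\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
The coefficients in (1) are polynomials over $\mathbb Q$ in numbers $[x]_v$ with $x\in\Z$ and $1/[\kappa e_a]_v$ with $\kappa\geq1$.

In (2) put $m=\dimv V$ and $u=v^e$. Euler's identity gives
$$
\mathsf Z(\mathcal C)=\sum_{\kappa\geq0}\frac{u^{\kappa^2}x^{\kappa m}}{|\mathrm{GL}_\kappa(\FF_{q^e})|}=\prod_{s\geq0}(1+u^{-1-2s}x^m).
$$
The logarithm of this product is $\sum_{\kappa\geq1}(-1)^{\kappa+1}x^{\kappa m}/(\kappa(u^\kappa-u^{-\kappa}))=L_{m,e}$.

For (3), let $f^V$ be the number of subrepresentations of $V$ that are isomorphic to a given $U$ and have quotient isomorphic to a given $U'$. Riedtmann's formula \cite{Rd} gives
$$
\sum_{[V]}\frac{f^V}{|\Aut V|}=\frac{q^{-\eu{\dimv U'}{\dimv U}'}}{|\Aut U|\,|\Aut U'|}.
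$$
Hence, if every representation has a unique increasing filtration with successive factors in $\mathcal C_1,\dots,\mathcal C_s$, the series of all representations equals $\mathsf Z(\mathcal C_1)\cdots\mathsf Z(\mathcal C_s)$. The filtration by vertices, together with (2), shows that this series is $g'$. Now filter $V$ by the smallest and the largest subrepresentation on which $\eta$ is maximal. This is the unique filtration whose factors lie in $\mathcal T,\mathcal C,\mathcal F$, where $\mathcal T$ consists of the representations with $\eta>0$ on all nonzero quotients and $\mathcal F$ of those with $\eta<0$ on all nonzero subrepresentations. So $g'=\mathsf Z(\mathcal T)\mathsf Z(\mathcal C)\mathsf Z(\mathcal F)$, and this is the factorization of $g'$ with respect to $\eta$.
\end{proof}

\section{Deleting $2$-cycles without a potential}\label{sec:deleting}

We return to the species of $B$. Let $S_1,\dots,S_r$ be pairwise non-isomorphic $\theta_0$-stable representations over $F$, with dimension vectors $n_1,\dots,n_r$. Assume that
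\begin{equation}\label{eq:ordered}
\{n_a,n_b\}\geq0\qquad\text{for }a<b.
\end{equation}
Put $K_a=\End(S_a)$ and $e_a=[K_a:F]$, and define $\pi:\Z^r\to\Z^{Q_0}$ by $\pi(\epsilon_a)=n_a$.

\begin{prop}\label{prop:deleting}
There are an ordered species with fields $K_a$ and $w_{ab}=\{n_a,n_b\}$, and a faithful exact $F$-linear functor $V\mapsto M(V)$ from its representations to those of the species of $B$, with the following properties.
\begin{enumerate}
\item The representation $M(V)$ is $\theta_0$-semistable, and $\dimv M(V)=\pi(\dimv V)$.
\item Every subrepresentation $U$ of $M(V)$ with $\theta_0(U)=0$ equals $M(V')$ for a subrepresentation $V'$ of $V$.
\item We have $\eu{\epsilon_a}{\epsilon_b}'\geq\eu{n_a}{n_b}$ for all $a$ and $b$.
\end{enumerate}
\end{prop}

\begin{proof}
For $a\neq b$ we have $\Hom(S_a,S_b)=0$, so $\eu{n_a}{n_b}=-\dim_F\Ext^1(S_a,S_b)\leq0$. Hence, for $a<b$,
\begin{equation}\label{eq:enough}
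\dim_F\Ext^1(S_b,S_a)=\{n_a,n_b\}+\dim_F\Ext^1(S_a,S_b)\geq\{n_a,n_b\}.
\end{equation}
Together with $\eu{n_a}{n_a}\leq e_a$ and \eqref{eq:local-euler}, this will give (3).

The algebra $K_a\otimes_FK_b$ acts on $Z(S_b,S_a)$ and on its quotient $\Ext^1(S_b,S_a)$. It is a product of fields, each of degree $\lcm(e_a,e_b)$ over $F$. This degree divides $\{n_a,n_b\}$ by Lemma \ref{lem:real}(1). So by \eqref{eq:enough} there is a submodule $W_{ab}\subseteq Z(S_b,S_a)$ of dimension $\{n_a,n_b\}$ that maps injectively to $\Ext^1(S_b,S_a)$. This defines the ordered species.

For a representation $V$ of it, put $M(V)_i=\bigoplus_a(S_a)_i\otimes_{K_a}V_a$. An element of $W_{ab}\otimes_{K_a}V_a$ is in particular an element of $Z(S_b,S_a\otimes_{K_a}V_a)$. For an arrow $\gamma:j\to i$, and for $s\in(S_b)_j$ and $y\in V_b$, set
$$
M(V)_\gamma(s\otimes y)=(S_b)_\gamma(s)\otimes y+\sum_{a<b}\varphi_{ab}(y)_\gamma(s).
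$$
This is well defined because $\varphi_{ab}$ is $K_b$-linear. We obtain a faithful exact functor. Since $M(V)$ is an iterated extension of copies of the $S_a$, it satisfies (1).

To prove (2), we first describe a morphism $f:S_b\to M(V)$. Let $f_a$ be its component in $S_a\otimes_{K_a}V_a$. By descending induction, $f_a$ is a morphism of representations for $a>b$, hence zero. Then $f_b$ is a morphism too, so $f_b(s)=s\otimes y$ for some $y\in V_b$. Now let $a<b$ and suppose that $f_{a'}=0$ for $a<a'<b$. The component of the equation $\partial f=0$ at $a$ reads $\partial f_a=\varphi_{ab}(y)$. But $W_{ab}\otimes_{K_a}V_a$ injects into $\Ext^1(S_b,S_a\otimes_{K_a}V_a)$. Hence $\varphi_{ab}(y)=0$ and $\partial f_a=0$, so $f_a=0$. We conclude that $K_by$ is a subrepresentation of $V$ and that the image of $f$ is $M(K_by)$.

A nonzero $U$ as in (2) is $\theta_0$-semistable. So it contains a $\theta_0$-stable subrepresentation, which by the Jordan--H\"older theorem is isomorphic to some $S_b$. By the previous paragraph this subrepresentation is $M(V_0)$ with $0\neq V_0\subseteq V$. Now apply induction on the length of $V$ to $U/M(V_0)\subseteq M(V/V_0)$.
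\end{proof}

\begin{ex}
In Example \ref{ex:running}, let $\theta_0$ take the values $2,-1,3,-1$ on $\alpha_1,\dots,\alpha_4$. Let $S_1$ be the identity map of $\FF_{q^6}$ placed on the arrow $1\to2$, and let $S_2$ be the same map placed on $3\to4$. They are $\theta_0$-stable, with $n_1=\alpha_1+2\alpha_2$, $n_2=\alpha_3+3\alpha_4$ and $K_1=K_2=\FF_{q^6}$. The spaces $\Ext^1(S_2,S_1)$ and $\Ext^1(S_1,S_2)$ have dimensions $18$ and $12$. We discard the second and keep one simple summand of the first. A nonzero element of this summand gives a brick of dimension vector $(1,2,1,3)$.
\end{ex}

\section{Walls carry stable representations}\label{sec:proof}

\begin{defi}
Let $n\in N^+$ be primitive and let $\theta\in n^\perp$ be $\ell$-general. The pair $(n,\theta)$ is \emph{$\ell$-admissible} if at least one of the following holds:
\begin{itemize}
\item[(A0)] $h(\theta)\equiv_\ell0$;
\item[(A1)] $n$ is $\theta$-stable and $\eu nn\leq0$;
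\item[(A2)] $n$ is $\theta$-stable, $\eu nn>0$, and $h(\theta)\equiv_\ell L_{n,\eu nn}$.
\end{itemize}
\end{defi}

\begin{prop}\label{prop:main}
For all $\ell\geq0$, every such pair is $\ell$-admissible.
\end{prop}

\begin{proof}
We use induction on $\ell$. The case $\ell=0$ is trivial, and so is the case $|n|>\ell$. Assume $|n|\leq\ell$. We proceed in four steps.

\smallskip
{\bf Step 1: Reduction to a single crossing.}
The points of $n^\perp$ that are not $\ell$-general form a finite union of hyperplanes of $n^\perp$. Whether $(n,\theta)$ is $\ell$-admissible depends only on the chamber of this arrangement containing $\theta$. We may therefore assume that the half-line $\theta+t\theta_n$, $t\geq0$, never meets two of the hyperplanes at the same point.

For large $t$, the pair $(n,\theta+t\theta_n)$ is $\ell$-admissible by Lemma \ref{lem:infinity}: it satisfies (A2) if $n=\alpha_i$, and (A0) otherwise. Let $\theta_0$ be one of the finitely many points where the half-line meets the arrangement, and put $\theta_\pm=\theta_0\pm\varepsilon\theta_n$ with $\varepsilon>0$ small. It suffices to show that if $(n,\theta_+)$ is $\ell$-admissible, then so is $(n,\theta_-)$.

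\smallskip
{\bf Step 2: The incoming walls.}
The vectors of $N^+$ of degree at most $\ell$ killed by $\theta_0$ span a plane containing $n$. The form $\{-,-\}$ is nonzero on this plane, because $\theta_0$ vanishes on it and $\theta$ does not. So the primitive ones among these vectors can be listed as $u_1,\dots,u_s$ with $\{u_\lambda,u_{\lambda'}\}>0$ for $\lambda<\lambda'$. By induction on the degree we can write
$$
(g_B)_0^{\theta_0}\equiv_\ell\exp(h_1)\cdots\exp(h_s),\qquad h_\lambda\in\textstyle\prod_\kappa\C X_{\kappa u_\lambda}.
$$
The form $\theta_{u_\lambda}$ is positive on the vectors before $u_\lambda$ in the list and negative on those after it. Hence $\theta^\lambda=\theta_0+\varepsilon\theta_{u_\lambda}$ is an $\ell$-general point of $u_\lambda^\perp$, and $h_\lambda\equiv_\ell h(\theta^\lambda)$ by \eqref{eq:perturb}.

The pair $(u_\lambda,\theta^\lambda)$ is $(\ell-1)$-admissible by induction. If $u_\lambda=n$, it is $\ell$-admissible by assumption. Moreover, if $u_\lambda$ is $\theta^\lambda$-stable, then it is $\theta_0$-stable by Lemma \ref{lem:many}(3). We can thus find $h'_\lambda\in\prod_\kappa\C X_{\kappa u_\lambda}$ with $h'_\lambda\equiv_{\ell-1}h_\lambda$, and with $h'_\lambda\equiv_\ell h_\lambda$ if $u_\lambda=n$, such that one of the following holds:
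\begin{itemize}
\item[(i)] $h'_\lambda=0$;
\item[(ii)] $u_\lambda$ is $\theta_0$-stable and $\eu{u_\lambda}{u_\lambda}\leq0$;
\item[(iii)] $u_\lambda$ is $\theta_0$-stable, $\eu{u_\lambda}{u_\lambda}>0$, and $h'_\lambda=L_{u_\lambda,\eu{u_\lambda}{u_\lambda}}$.
\end{itemize}
Put $g=\exp(h'_1)\cdots\exp(h'_s)$. Up to degree $\ell$, it differs from $(g_B)_0^{\theta_0}$ by a central factor of degree $\ell$ involving no multiple of $n$. So \eqref{eq:perturb} gives
\begin{equation}\label{eq:outgoing}
h(\theta_-)\equiv_\ell\log g_0^{-\theta_n}.
\end{equation}

\smallskip
{\bf Step 3: A species for the incoming walls.}
Let $q$ be large. In case (iii), use Lemma \ref{lem:many}(1) to choose one $\theta_0$-stable representation of dimension vector $u_\lambda$, and assign to it the scalar $1$. By Lemma \ref{lem:real}(2), its endomorphism field has degree $\eu{u_\lambda}{u_\lambda}$.

In case (ii), choose $\ell$ pairwise non-isomorphic $\theta_0$-stable representations of dimension vector $u_\lambda$ whose endomorphism fields have a common degree $e$. This is possible by Lemma \ref{lem:many}(2), since the degree always divides $d(u_\lambda)$. For the same reason there is an infinite set $\mathcal Q$ of values of $q$ on which the chosen degrees are constant, for all $\lambda$ at once. The first $\ell$ power sums of $\ell$ complex numbers can be prescribed arbitrarily. Hence there are $\zeta_1,\dots,\zeta_\ell\in\C$ with
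$$
h'_\lambda\equiv_\ell L_{u_\lambda,e}(\zeta_1)+\dots+L_{u_\lambda,e}(\zeta_\ell).
$$
Assign these scalars to the $\ell$ representations.

List all chosen representations as $S_1,\dots,S_r$, in order of increasing $\lambda$, and let $z_a$ be the scalar assigned to $S_a$. Then \eqref{eq:ordered} holds. For each $q\in\mathcal Q$, Proposition \ref{prop:deleting} provides an ordered species, and neither its type nor the map $\pi$ depends on $q$. Since $\{m,m'\}'=\{\pi(m),\pi(m')\}$, the rule
$$
\Phi(X_m)=z_1^{m_1}\cdots z_r^{m_r}X_{\pi(m)}
$$
defines a Lie algebra homomorphism $\Phi:\g'\to\g$. By construction $\Phi(g')\equiv_\ell g$. Put $\eta=-\theta_n\circ\pi$. As $\Phi$ respects factorizations, \eqref{eq:outgoing} becomes
\begin{equation}\label{eq:transfer}
h(\theta_-)\equiv_\ell\Phi\big(\log(g')_0^\eta\big).
\end{equation}

\smallskip
{\bf Step 4: The outgoing wall.}
Call a dimension vector $m\in\Z^r$, or a representation with that dimension vector, \emph{small} if $|\pi(m)|\leq\ell$. Only small vectors matter in \eqref{eq:transfer}.

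Suppose that for infinitely many $q\in\mathcal Q$ there is no small $\eta$-stable representation. By Proposition \ref{prop:counting}(3), the coefficients of $\log(g')_0^\eta$ at small vectors vanish at infinitely many values $\sqrt q$ of the parameter. By Proposition \ref{prop:counting}(1) they vanish identically, so (A0) holds for $(n,\theta_-)$.

Otherwise we may assume that for each $q\in\mathcal Q$ there is a small $\eta$-stable representation. Let $V$ be any such, and put $m=\dimv V$. Since $\eta(m)=0$, we have $\pi(m)=\kappa n$ for some $\kappa\geq1$. We claim that $M(V)$ is $\theta_-$-stable. Let $U$ be a proper nonzero subrepresentation. If $\theta_0(U)<0$, then $\theta_-(U)<0$, because $\varepsilon$ is small and $|\dimv U|\leq\ell$. If $\theta_0(U)=0$, then $U=M(V')$ by Proposition \ref{prop:deleting}(2), and $\theta_-(U)=\varepsilon\eta(V')<0$. This proves the claim.

By Lemma \ref{lem:descent}, $\theta_-(n')\leq0$ for all $n'\hookrightarrow n$. The inequality is strict for $n'\neq0,n$, since $n$ is primitive and $\theta_-$ is $\ell$-general. Thus $n$ is $\theta_-$-stable. If $\eu nn\leq0$, then (A1) holds.

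It remains to treat the case $e:=\eu nn>0$. By Lemma \ref{lem:real}(2), we have $\pi(m)=n$ and $\dim_F\End(M(V))=e$. Faithfulness and Proposition \ref{prop:deleting}(3) give
\begin{equation}\label{eq:squeeze}
e\geq\dim_F\End(V)\geq\eu mm'\geq\eu nn=e.
\end{equation}
So $\dim_F\End(V)=e$ and $\Ext^1(V,V)=0$. Equality in the last step of \eqref{eq:squeeze} forces $\eu{n_a}{n_a}=e_a>0$ whenever $m_a>0$. These indices $a$ therefore come from case (iii), and $z_1^{m_1}\cdots z_r^{m_r}=1$.

If $V'$ is another small $\eta$-stable representation, then $\eu m{\dimv V'}'\geq\eu nn>0$. So $\Hom(V,V')\neq0$ and $V'\cong V$. Hence every small $\eta$-semistable representation is a direct sum of copies of $V$. After shrinking $\mathcal Q$ to an infinite subset, $m$ is independent of $q$. By parts (2) and (3) of Proposition \ref{prop:counting}, $\log(g')_0^\eta$ and $L_{m,e}$ have the same coefficients at small vectors when the parameter is $\sqrt q$ with $q\in\mathcal Q$. By part (1), this holds for every value of the parameter. Now \eqref{eq:transfer} gives $h(\theta_-)\equiv_\ell\Phi(L_{m,e})=L_{n,e}$, which is (A2).
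\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walls}, parts (1) and (2)]
If $h(\theta)\neq0$, then (A0) fails for all large $\ell$. By Proposition \ref{prop:main}, $n$ is $\theta$-stable, and the rest of (1) follows from Lemmas \ref{lem:many}(1) and \ref{lem:kac}. If $n$ is real, then (A2) holds for all large $\ell$, which is (2).
\end{proof}

\section{Application to $c$-vectors}\label{sec:c-vectors}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
Take $v=1$. By Theorem \ref{thm:GHKK} we may change the sign of $c$ so that it is a primitive element of $N^+$, and then $h(\theta)\neq0$ for some general $\theta\in c^\perp$. By Theorem \ref{thm:walls}(1), $c$ is a root and is the dimension vector of a brick $M$. Let $J$ be the support of $c$.

Suppose that $c$ is real. By Lemma \ref{lem:real}(2), $\dim\End(\overline M)=\eu cc$, so the orbit of $\overline M$ is dense in $\Rep(\widetilde Q,\widetilde c)$. A shortest oriented cycle in $J$ would lift to the vertices $(i,0)$ of $\widetilde Q$. The trace along the lift would be a nonconstant invariant function on $\Rep(\widetilde Q,\widetilde c)$, which is impossible. So $J$ contains no oriented cycle.

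Conversely, suppose that the submatrix $B_J$ is acyclic. We follow the restriction argument of Muller \cite{Mu}. Killing the $X_m$ not supported in $J$ is a Lie algebra homomorphism. It respects factorizations, and hence sends $g_B$ to $g_{B_J}$ by Definition \ref{def:gB}. So it sends $h(\theta)$ to the wall element of $B_J$ at $\theta|_J$.

Choose a piecewise linear path that starts inside the positive orthant, passes transversally through a finite chain of adjacent cones of Theorem \ref{thm:GHKK}, and ends on a facet contained in $c^\perp$. We may assume that it avoids all rational subspaces of codimension two. Along its restriction to $J$, the wall element of $B_J$ is nonzero at only finitely many times, one of which is the final time. The restricted path can leave the interior of a cone of $B_J$ only through a general point of a facet. This happens at one of those finitely many times, and immediately afterwards the path lies inside one of the two adjacent cones. By induction it stays in the union of the cones of $B_J$. Its endpoint must then lie on a facet, so $c$ is, up to sign, a $c$-vector of $B_J$. The $c$-vectors of an acyclic skew-symmetrizable matrix are real roots \cite{ST}. Hence $\eu cc>0$.
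\end{proof}

\section{The acyclic case}\label{sec:acyclic}

In this section $v=1$ and $B$ is acyclic. Number the vertices $1,\dots,r$ so that $b_{ij}\geq0$ for $i<j$.

\begin{lemma}\label{lem:product}
We have $g_B=\exp(L_{\alpha_1,d_1})\cdots\exp(L_{\alpha_r,d_r})$.
\end{lemma}

\begin{proof}
We check the condition of Definition \ref{def:gB} at a primitive $n$. As in Section \ref{sec:c-vectors}, we may discard the vertices outside the support of $n$. If no arrows remain, the factors commute and the condition is clear. Otherwise let $i$ be the first vertex meeting an arrow. Then $\theta_n(\alpha_i)>0$, and the $i$th factor commutes with the preceding ones. So it can be absorbed into the positive factor for $\theta_n$. The middle factor then involves no vector with nonzero $i$th entry, and its image under $\operatorname{pr}_n$ is trivial.
\end{proof}

Fix a common multiple $d$ of the weights. The matrix $B^\vee=-B^{T}$ has weights $d_i^\vee=d/d_i$. We mark its data with $^\vee$, and define $\theta^\vee$ by $\theta^\vee(\alpha_i)=\theta(\alpha_i)/d_i$.

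\begin{prop}\label{prop:dual}
If some vector is $\theta$-stable for $B$, then $h^\vee(\theta^\vee)\neq0$.
\end{prop}

\begin{proof}
Give all vertices of $\widetilde Q$ weight $1$, and regard it as an ordered species. Let $\widetilde\g$ be its Lie algebra and $\widetilde g$ the product \eqref{eq:ordered-product}, taken in order of increasing $i$. The shift $\sigma:(i,s)\mapsto(i,s+1)$ fixes $\widetilde g$ and $\widetilde\theta$, hence also the three factors of $\widetilde g$ with respect to $\widetilde\theta$.

Put $\rho(\beta)_i=\sum_s\beta_{(i,s)}$ and $\Psi(X_\beta)=d^{-1}X_{\rho(\beta)}\in\g^\vee$. By \eqref{eq:forms},
$$
\frac1d\sum_{t=0}^{d-1}\{\beta,\sigma^t\beta'\}=\{\av(\beta),\av(\beta')\}=\frac1d\{\rho(\beta),\rho(\beta')\}^\vee.
$$
Since $v=1$, it follows that $\Psi$ is a Lie algebra homomorphism on the $\sigma$-invariant part of $\widetilde\g$. It sends $\sum_sL_{\alpha_{(i,s)},1}$ to $L_{\alpha_i,d_i^\vee}$, so it sends $\widetilde g$ to $g_{B^\vee}$ by Lemma \ref{lem:product}. As $\widetilde\theta=\theta^\vee\circ\rho$, we get $h^\vee(\theta^\vee)=\Psi(\log\widetilde g_0^{\,\widetilde\theta})$.

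By Lemmas \ref{lem:many}(1) and \ref{lem:descent}, $\widetilde Q$ has a nonzero $\widetilde\theta$-semistable representation over $\overline F$. Let $\beta$ have least degree among the dimension vectors of such representations. All semistable representations of dimension vector $\beta$ are then stable, so their moduli space $\mathcal M_\beta$ is a nonempty smooth projective variety \cite{Ki}. Its number of $\FF_q$-points is a polynomial $P_\beta(q)$ with nonnegative coefficients; see \cite[Section 6]{Re} and \cite[Appendix A]{CV}. By Proposition \ref{prop:counting}, the coefficient of $X_\beta$ in $\log\widetilde g_0^{\,\widetilde\theta}$ is $v^{\eu\beta\beta-1}P_\beta(v^2)$ as a function of the parameter, and these $\beta$ account for all terms of lowest degree. At $v=1$ these coefficients are positive, so they cannot cancel under $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:walls}, part (3)]
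Let $n$ be $\theta$-stable, with $\theta$ general in $n^\perp$. Then $\theta^\vee$ is general in $(n^\vee)^\perp$, where $n^\vee=(d_in_i/d(n))_i$. By Proposition \ref{prop:dual} and part (1), the vector $n^\vee$ is $\theta^\vee$-stable for $B^\vee$. Applying Proposition \ref{prop:dual} to $B^\vee$, with the same $d$, gives $h(\theta)=h(\theta/d)\neq0$. The other implication is part (1).
\end{proof}

\begin{remark}
Acyclicity cannot be dropped. For the oriented triangle with weights $1$, the vector $(1,1,1)$ is stable for every form vanishing on it, but it is not normal to any wall.
\end{remark}

\section{Other developments}\label{sec:other}

The earlier results closest to ours are the following.
\begin{itemize}
\item N\'ajera Ch\'avez \cite{NC} obtained the first assertion of Theorem \ref{thm:roots} for skew-symmetric matrices.
\item N.~Reading and D.~Speyer \cite{RS}, and D.~Speyer and H.~Thomas \cite{ST}, described the $c$-vectors of acyclic matrices by means of real roots.
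\item Nakanishi and Stella \cite{NS} treated all matrices of finite type by classification, including the distinction between real and imaginary roots.
\item Bridgeland \cite{Br} identified the cluster and stability scattering diagrams of an acyclic quiver. L.~Mou \cite{Mo} and F.~Qin \cite{Qi} did so for nondegenerate quivers with potentials that have a reddening sequence.
\item In rank two, the substance of Theorem \ref{thm:walls}(3) is that every rational ray in the imaginary cone is a wall. This was proved by T.~Gr\"afnitz and P.~Luo \cite{GL}; see also \cite{BLM}.
\end{itemize}

We close by explaining why we do not argue as in the skew-symmetric case. There are mutation theories for several classes of skew-symmetrizable matrices: the group species of L.~Demonet \cite{De}, the strongly primitive species of \cite{LZ}, and the recent ramified quivers with potentials of J.~Fei \cite{Fe}. Each of them requires that $2$-cycles cancel along the mutation sequence.

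For the species of Example \ref{ex:running} they do not. The simple $\FF_{q^6}$-bimodules are indexed by a cyclic group of order $6$. Mutating at $2$ and $4$ creates bimodules in both directions between the vertices $1$ and $3$, indexed by the subgroups of orders $2$ and $3$. A potential can cancel only mutually dual summands, so a $2$-cycle remains, and the mutation at $1$ that produces $(1,2,1,3)$ is unavailable. Obstructions of this kind are studied in \cite{Fe}. On the other hand, the negative transpose of the same matrix has no global unfolding \cite[Example 14.4]{LZ}. Theorems \ref{thm:roots} and \ref{thm:walls} apply, in particular, to matrices containing both as principal submatrices.

The price of this generality is that our representations need not be rigid or satisfy Jacobian relations. The table summarizes the two approaches.

\begin{center}
{\small\renewcommand{\arraystretch}{1.3}
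\begin{tabular}{|r|c|c|}
\hline
 & Labardini-Fragoso--Zelevinsky \cite{LZ} & This paper\\
\hline
Weights & pairwise coprime & arbitrary\\
\hline
The species is changed & at a vertex & at a meeting point of walls\\
\hline
$2$-cycles are removed by & a potential & a choice of sub-bimodules\\
\hline
Representations are moved by & an involution & a faithful exact functor\\
\hline
A large ground field provides & generic potentials & many stable representations\\
\hline
\end{tabular}}
\end{center}

\end{document}
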